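\documentclass[12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\depth}{depth}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\p}{\mathfrak{p}}

\title{Deleting many hyperplanes from a free arrangement, and free arrangements of bounded height}
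\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The deletion theorem removes one hyperplane from a free arrangement.
We remove any number of hyperplanes, each of which alone would lower the top exponent, and describe the resulting module of logarithmic derivations.
It is an extension, by a free module, of the ideal of the codimension two flats that lose all their hyperplanes.
This covers every subarrangement of an irreducible Coxeter arrangement, every arrangement over a finite field, and the affinographic and bias arrangements of every gain graph over $\F_p$.

We also prove that the hyperplanes of bounded height over $\F_q(t)$ form a free arrangement, and we give a basis.
Together, the two results produce one-parameter families of free arrangements, in every positive characteristic, which are not divisionally free and in which the points on every line move.
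\end{abstract}

\section{Introduction}

An \textbf{arrangement} is a finite set $\A$ of linear hyperplanes $H=\ker\alpha_H$ in $\K^\ell$, where $\K$ is a field.
Put $S=\K[x_1,\dots,x_\ell]$ and
\begin{align*}
D(\A)\coloneqq\{\theta\in\Der(S)\mid \theta(\alpha_H)\in\alpha_HS\text{ for all }H\in\A\}.
\end{align*}
The arrangement is \textbf{free} if $D(\A)$ is a free $S$-module, and the degrees of a homogeneous basis are its \textbf{exponents}.
Terao conjectured that, over a fixed field, freeness depends only on the intersection lattice.
Tsujie \cite{Tsujie} recently found a counterexample over $\F_{121}$.
In characteristic zero the conjecture is open, although a stronger form of it is false \cite{AAS}.
It holds for the \textbf{divisionally free} arrangements of Abe \cite{Abe}, whose freeness is certified by a chain of restrictions.

Gain graphs provide a large class on which to test such questions.
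Let $G$ be $\mathbb{Z}$ or $\F_p$.
A \textbf{gain graph} $\Gamma$ on $\{1,\dots,\ell\}$ is a finite set of edges $[i,j,g]=[j,i,-g]$ with $i\neq j$ and $g\in G$.
Its \textbf{affinographic arrangement} $\A(\Gamma)$ consists of the affine hyperplanes $x_i-x_j=g$, over $\mathbb{Q}$ or $\F_p$, and $\mathbf{c}\A(\Gamma)$ denotes the cone.
Its \textbf{bias arrangement} $\B(\Gamma)$ in $\mathbb{C}^\ell$ consists of the coordinate hyperplanes and the hyperplanes $x_i=\zeta^gx_j$, where $\zeta\in\mathbb{C}^\times$ has order $|G|$.
Suyama, Torielli and Tsujie \cite{STT} extended an observation of Athanasiadis \cite{Ath} and Bailey \cite{Bai} as follows.

\begin{theorem}[\cite{STT}]
The cone $\mathbf{c}\A(\Gamma)$ is inductively (respectively, divisionally) free along edges if and only if $\B(\Gamma)$ is.
\end{theorem}

They noted that these classes might contain free arrangements that are not divisionally free, and they raised the following question.

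\begin{question}[\cite{STT}]\label{q:STT}
Is freeness of $\mathbf{c}\A(\Gamma)$ equivalent to freeness of $\B(\Gamma)$, and if so, why?
\end{question}

To get past divisional freeness, one needs a method that does not proceed one hyperplane at a time.
Our first theorem is such a method, and it applies to general free arrangements.

\begin{definition}
Let $\ell\geq2$ and let $\A$ be free with exponents $d_1\le\dots\le d_{\ell-1}<d_\ell$.
A hyperplane $H\in\A$ is \textbf{extremal} if the restriction $\A^H$ is free with exponents $(d_1,\dots,d_{\ell-1})$.
Let $\R$ be a set of extremal hyperplanes.
A codimension two flat $X$ of $\A$ is \textbf{lost} if every hyperplane of $\A$ containing $X$ belongs to $\R$.
We write $I_\R$ for the intersection of the ideals of the lost flats, with $I_\R=S$ if there are none.
\end{definition}

\begin{theorem}\label{thm:deletion}
For every set $\R$ of extremal hyperplanes there is an exact sequence of graded $S$-modules
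\begin{align*}
0\longrightarrow\bigoplus_{j=1}^{\ell-1}S(-d_j)\longrightarrow D(\A\setminus\R)\longrightarrow I_\R(|\R|-d_\ell)\longrightarrow0 .
\end{align*}
\end{theorem}

\begin{corollary}\label{cor:deletion}
In this situation the following hold.
\begin{enumerate}[(1)]
\item If no flat is lost, then $\A\setminus\R$ is free with exponents $(d_1,\dots,d_{\ell-1},d_\ell-|\R|)$.
\item We have $\max\{\pd D(\A\setminus\R),1\}=\max\{\pd I_\R,1\}$. In particular, if $\A\setminus\R$ is free, then the union of the lost flats is empty or Cohen--Macaulay.
\item If $|\R|\le d_\ell-d_{\ell-1}+1$, then the graded Betti numbers of $D(\A\setminus\R)$ are the sums of those of the two outer terms, and $\A\setminus\R$ is free if and only if no flat is lost.
\end{enumerate}
\end{corollary}

In (1) there is no bound on $|\R|$, so the top exponent may fall below the others.
Earlier deletion theorems treat a single hyperplane \cite{AbePlus}, fewer than $\ell$ hyperplanes \cite{AT}, or hyperplanes whose pairwise intersections lie on no third hyperplane \cite{AF}.
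For lines in the plane, sequences of the same shape were used by Faenzi and Vall\`es \cite{FV} for a point of high multiplicity, and by Marchesi and Vall\`es \cite{MV} for subarrangements of monomial arrangements.

\begin{example}
Every hyperplane of an irreducible Coxeter arrangement of rank at least two is extremal \cite{OST}.
Thus Theorem \ref{thm:deletion} applies to all of its subarrangements.
For instance, deleting any set of mirrors that contains no rank two parabolic subarrangement leaves a free arrangement.
\end{example}

\begin{example}
The set of all hyperplanes of $\F_q^\ell$ is free with exponents $(1,q,\dots,q^{\ell-1})$, and each of its members is extremal.
Thus Theorem \ref{thm:deletion} applies to every arrangement over $\F_q$.
Here Corollary \ref{cor:deletion}(1) is a theorem of Yoshinaga \cite{YosFinite}.
\end{example}

For gain graphs over $\F_p$, the lost flats of $\mathbf{c}\A(\Gamma)$ and of $\B(\Gamma)$ are indexed by the same set.
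Call an edge of the complete gain graph \textbf{missing} if it is not in $\Gamma$.
An \textbf{obstacle} is either a pair of missing edges with no common vertex, or a triple of missing edges $[i,j,a]$, $[j,k,b]$, $[k,i,c]$ on three vertices with $a+b+c=0$.

\begin{theorem}\label{thm:gain}
Let $\Gamma$ be a gain graph over $\F_p$ with $\ell\geq3$ vertices and $\rho$ missing edges.
\begin{enumerate}[(1)]
\item Theorem \ref{thm:deletion} applies to both $\mathbf{c}\A(\Gamma)$ and $\B(\Gamma)$, and in each case the lost flats correspond bijectively to the obstacles.
\item If $\Gamma$ has no obstacle, then both arrangements are free.
\item If $\rho\le p+1$, then each of them is free if and only if $\Gamma$ has no obstacle.
\item For every $p\geq11$ there is a gain graph for which both arrangements are free and neither is divisionally free.
\end{enumerate}
\end{theorem}

Our second subject is a new family of free arrangements.
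If $G=\mathbb{Z}$ and $\Gamma$ has all edges with $|g|\le m$, then $\A(\Gamma)$ is the extended Catalan arrangement and $\B(\Gamma)$ is the arrangement of Deshpande, Menon and Sarkar \cite{DMS}.
The exponents of $\mathbf{c}\A(\Gamma)$ and $\B(\Gamma)$ are $(0,1,m\ell+1,\dots,m\ell+\ell-1)$ and $(1,m\ell+2,\dots,m\ell+\ell)$, respectively (see \cite{STT}).
The arrangement $\B(\Gamma)$ is defined by the forms $\zeta^kx_i$, for $0\le k\le m$, and their differences.
In the spirit of the $q$-deformation of graphic arrangements in \cite{NTUY}, we replace differences by all linear combinations over a finite field.

\begin{definition}
Let $\ba=(a_1,\dots,a_\ell)$ be a tuple of nonnegative integers with sum $\Delta$.
Let $\K\supseteq\F_q$, and let $t\in\K$ have degree greater than $\Delta$ over $\F_q$, possibly infinite.
Put
\begin{align*}
U(\ba)\coloneqq\{f\in\F_q[T]^\ell\mid\deg f_i\le a_i\text{ for all }i\},\qquad \alpha_f\coloneqq\sum_{i=1}^\ell f_i(t)x_i .
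\end{align*}
The \textbf{arrangement of bounded height} is $\C(\ba)\coloneqq\{\ker\alpha_f\mid 0\neq f\in U(\ba)\}$.
For a linear functional $\lambda\colon U(\ba)\to\F_q$, let $\C(\ba,\lambda)\coloneqq\{\ker\alpha_f\mid 0\neq f\in\ker\lambda\}$.
\end{definition}

\begin{theorem}\label{thm:height}
The arrangement $\C(\ba)$ is divisionally free with exponents
\begin{align*}
(1,\ q^{\Delta+1},\ q^{\Delta+2},\ \dots,\ q^{\Delta+\ell-1}),
\end{align*}
and all of its restrictions are free.
Moreover, $\C(\ba,\lambda)$ is free for every $\lambda$.
\end{theorem}

The proof gives an explicit basis when $\deg t\geq\Delta+\ell$.
The idea comes from the discrete integrals of Suyama and Yoshinaga \cite{SY} for the Catalan arrangement.
We use Carlitz's operator $F(X)\mapsto F(tX)-tF(X)$ \cite{Carlitz} in place of their difference operator.

There are two standard reasons for freeness to persist in a family of line arrangements with constant lattice.
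One is divisional freeness.
The other is a line on which the intersection points do not move, by Yoshinaga's criterion \cite{YosRank3}.
The next theorem gives families to which neither applies.

\begin{theorem}\label{thm:moving}
Let $q$ be a prime power, let $k\geq9$, and let $\ba=(2k,2k,2k)$.
There is a functional $\lambda$ such that $\C(\ba,\lambda)$ is free but not divisionally free for every $t$ of degree greater than $6k$.
Its lattice does not depend on $t$.
If $t$ is transcendental, then every one of its lines contains four intersection points with transcendental cross-ratio.
\end{theorem}

This paper does not settle Terao's conjecture in characteristic zero and gives no new counterexample to it.
It answers Question \ref{q:STT} only in the cases of Theorem \ref{thm:gain}.
We also leave the following open.

\begin{question}
Is every realization of the lattices in Theorem \ref{thm:moving} free?
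\end{question}

The paper is arranged as follows.
Section \ref{sec:pre} collects the results we use and describes $\C(\ba)$ in terms of vector bundles.
Section \ref{sec:deletion} proves Theorem \ref{thm:deletion} and Corollary \ref{cor:deletion}.
Sections \ref{sec:gain}, \ref{sec:height} and \ref{sec:moving} prove Theorems \ref{thm:gain}, \ref{thm:height} and \ref{thm:moving}.

\section{Preliminaries}\label{sec:pre}

\subsection{Freeness of arrangements}

We follow \cite{OT}.
Write $Q(\A)=\prod_{H\in\A}\alpha_H$, write $\A_X$ for the set of hyperplanes containing a flat $X$, and write $\chi(\A,T)$ for the characteristic polynomial.
For derivations $\theta_1,\dots,\theta_\ell$, put $\det(\theta_1,\dots,\theta_\ell)\coloneqq\det(\theta_j(x_i))$.
The module $D(\A)$ is reflexive.

\begin{proposition}[Saito's criterion, {\cite[Section 4.2]{OT}}]\label{prop:saito}
For $\theta_1,\dots,\theta_\ell\in D(\A)$, the polynomial $\det(\theta_1,\dots,\theta_\ell)$ is divisible by $Q(\A)$.
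The $\theta_j$ form a basis if and only if the quotient is a nonzero constant.
If they are homogeneous, this holds if and only if they are independent over $S$ and their degrees sum to $|\A|$.
\end{proposition}

\begin{proposition}[{\cite[Proposition 4.45 and Theorem 4.51]{OT}}]\label{prop:deletion}
For $H\in\A$ there is an exact sequence
\begin{align*}
0\longrightarrow D(\A\setminus\{H\})(-1)\xrightarrow{\ \alpha_H\ }D(\A)\longrightarrow D(\A^H).
\end{align*}
If $\A$ and $\A^H$ are free with exponents $(d_1,\dots,d_\ell)$ and $(d_1,\dots,d_{\ell-1})$, then $\A\setminus\{H\}$ is free with exponents $(d_1,\dots,d_{\ell-1},d_\ell-1)$.
\end{proposition}

An arrangement $\A$ is divisionally free if it is empty, or if some $\A^H$ is divisionally free and $\chi(\A^H,T)$ divides $\chi(\A,T)$.
This condition depends only on the lattice.

\begin{proposition}[{\cite{Abe}, \cite[Theorem 4.137]{OT}}]\label{prop:division}
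Divisionally free arrangements are free.
The exponents of a free arrangement are the roots of its characteristic polynomial.
\end{proposition}

\subsection{Vector bundles on the projective line}

The space $U(\ba)$ is $H^0(\E)$ for the bundle $\E=\bigoplus_i\mathcal{O}(a_i)$ on the projective line over $\F_q$.
The form $\alpha_f$ is the value of the section $f$ at the point $t$.
A nonzero section lies in a unique line subbundle $L\subseteq\E$, and $\deg L$ is the degree of its divisor of zeros.

\begin{lemma}\label{lem:bundle}
The following hold.
\begin{enumerate}[(1)]
\item The hyperplanes of $\C(\ba)$ correspond bijectively to the line subbundles of $\E$ of nonnegative degree. The lattice of $\C(\ba)$ does not depend on $t$.
\item Let $H$ correspond to $L$. Then $\E/L\cong\bigoplus_{i=1}^{\ell-1}\mathcal{O}(b_i)$ with $b_i\geq\min_ja_j$ and $\sum_i b_i=\Delta-\deg L$. The map $H^0(\E)\to H^0(\E/L)$ is onto, and $\C(\ba)^H\cong\C(\mathbf{b})$.
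\item We have $|\C(\ba)|=1+q^{\Delta+1}+\dots+q^{\Delta+\ell-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A minor of a matrix with rows in $U(\ba)$ has degree at most $\Delta$, so it vanishes at $t$ only if it is zero.
Hence forms $\alpha_f$ are dependent over $\K$ exactly when the vectors $f$ are dependent over $\F_q(T)$.

(2) The bundle $\E/L$ splits by Grothendieck's theorem.
Each summand is a quotient of $\E$, so it has degree at least $\min_ja_j$.
Surjectivity follows from $H^1(L)=0$.
The restriction of $\alpha_f$ to $H$ is the value at $t$ of the image of $f$ in $H^0(\E/L)$.

(3) Let $U_d$ consist of the $f$ with $\deg f_i\le a_i-d$ for all $i$, and let $N_d$ count the elements of $U_d$ with coprime entries.
Factoring out the monic greatest common divisor gives $|U_d|-1=\sum_{e\geq0}q^eN_{d+e}$.
Since $\dim U_0=\Delta+\ell$ and $\dim U_1=\Delta$, we get
\begin{align*}
N_0=(q^{\Delta+\ell}-1)-q(q^\Delta-1).
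\end{align*}
The number of hyperplanes is $N_0/(q-1)$.
\end{proof}

\section{Proofs of Theorem \ref{thm:deletion} and Corollary \ref{cor:deletion}}\label{sec:deletion}

Fix a homogeneous basis $\theta_1,\dots,\theta_\ell$ of $D(\A)$ with $\deg\theta_j=d_j$.
Put $\B\coloneqq\A\setminus\R$ and $N\coloneqq\bigoplus_{j<\ell}S\theta_j\subseteq D(\B)$.
By Proposition \ref{prop:saito} we may define
\begin{align*}
\varphi\colon D(\B)\longrightarrow S,\qquad \varphi(\theta)\coloneqq\frac{\det(\theta_1,\dots,\theta_{\ell-1},\theta)}{Q(\B)} .
\end{align*}
This map kills $N$ and raises degrees by $|\R|-d_\ell$.

\begin{lemma}\label{lem:congruence}
For each $H\in\R$ there is a constant $c_H\neq0$ such that
\begin{align*}
\varphi(\theta)\,Q(\B)\equiv c_H\,\theta(\alpha_H)\,Q(\A^H)\pmod{\alpha_H}\qquad\text{for all }\theta\in D(\B).
\end{align*}
\end{lemma}

\begin{proof}
By Proposition \ref{prop:deletion}, the image of $D(\A)$ in $D(\A^H)$ has Hilbert series
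\begin{align*}
\frac{\sum_{j\le\ell}T^{d_j}-T\bigl(\sum_{j<\ell}T^{d_j}+T^{d_\ell-1}\bigr)}{(1-T)^\ell}=\frac{\sum_{j<\ell}T^{d_j}}{(1-T)^{\ell-1}} .
\end{align*}
This is the Hilbert series of $D(\A^H)$, so restriction is onto.
Since $D(\A^H)$ is generated in degrees less than $d_\ell$, the restrictions of $\theta_1,\dots,\theta_{\ell-1}$ generate it, and hence form a basis.

Choose coordinates with $x_1=\alpha_H$ and expand the determinant along the row of $x_1$.
The entries $\theta_j(x_1)$ vanish modulo $x_1$.
By Proposition \ref{prop:saito}, the minor complementary to $\theta(x_1)$ is congruent to a nonzero constant times $Q(\A^H)$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $\p$ be a prime ideal of $S$ of height at most two.
The image of $\varphi_\p$ is $\p S_\p$ if $\p$ is the ideal of a lost flat, and it is $S_\p$ otherwise.
\end{lemma}

\begin{proof}
Let $X$ be the intersection of the hyperplanes of $\A$ whose forms lie in $\p$.
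Then $X$ has codimension at most two, and $D(\B)_\p=D(\B_X)_\p$.

If $\A_X\cap\R=\varnothing$, then $\varphi(\theta_\ell)$ is a nonzero constant times $Q(\R)$, which is a unit at $\p$.
So assume that there is $H\in\A_X\cap\R$.

If $X=H$, then neither $Q(\B)$ nor $Q(\A^H)$ vanishes at $\p$.
A constant derivation $\partial$ with $\partial(\alpha_H)=1$ lies in $D(\B)_\p$, and $\varphi(\partial)$ is a unit by Lemma \ref{lem:congruence}.

Now let $X$ have codimension two, so that $\p$ is its ideal.
The ring $S_\p/(\alpha_H)$ is a discrete valuation ring.
In it, $Q(\A^H)$ has order $1$ and $Q(\B)$ has order $m\coloneqq|\B_X|$.
By Lemma \ref{lem:congruence},
\begin{align}\label{eq:order}
\operatorname{ord}\varphi(\theta)=\operatorname{ord}\theta(\alpha_H)+1-m\qquad\text{for }\theta\in D(\B)_\p .
\end{align}

Suppose that $m\geq1$.
Choose $K_0\in\B_X$ and a constant derivation $\partial$ with $\partial(\alpha_{K_0})=0$ and $\partial(\alpha_H)=1$.
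The derivation $\theta=\bigl(\prod_{K\in\B_X\setminus\{K_0\}}\alpha_K\bigr)\partial$ lies in $D(\B_X)$, and $\theta(\alpha_H)$ has order $m-1$.
Hence $\varphi(\theta)$ is a unit.

Suppose that $m=0$, so that $X$ is lost.
By \eqref{eq:order}, the image of $\varphi_\p$ lies in $\p S_\p$.
Choose a second hyperplane $H'\in\A_X\subseteq\R$ and a constant derivation $\partial$ with $\partial(\alpha_H)=1$ and $\partial(\alpha_{H'})=0$.
Lemma \ref{lem:congruence} for $H'$ shows that $\alpha_{H'}$ divides $\varphi(\partial)$.
By \eqref{eq:order}, $\varphi(\partial)$ has order $1$, so it is a unit times $\alpha_{H'}$.
By symmetry the image also contains $\alpha_H$, and these two forms generate $\p$.
\end{proof}

\begin{theorem}[Restatement of Theorem \ref{thm:deletion}]
The map $\varphi$ has kernel $N$ and image $I_\R$.
\end{theorem}

\begin{proof}
Put $M\coloneqq D(\B)/N$.
Since $N$ is free and $D(\B)$ is reflexive, the depth lemma gives
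\begin{align}\label{eq:depth}
\depth M_\p\geq\min\{2,\operatorname{ht}\p-1\}
\end{align}
for every prime $\p$.

If $\operatorname{ht}\p\le1$, then Lemma \ref{lem:local} gives $\theta\in D(\B)_\p$ such that $\varphi(\theta)$ is a unit.
By Cramer's rule and Proposition \ref{prop:saito}, the elements $\theta_1,\dots,\theta_{\ell-1},\theta$ form a basis of $D(\B)_\p$.
Thus $M_\p\cong S_\p$.
Together with \eqref{eq:depth}, this shows that $M$ is torsion-free of rank one.
Therefore $\varphi$ maps $M$ isomorphically onto an ideal $J$.

If $\operatorname{ht}\p\geq3$, then $\depth J_\p\geq2$ by \eqref{eq:depth}, so $\p$ is not associated to $S/J$.
Hence $J$ is determined by its localizations at the primes of height at most two.
By Lemma \ref{lem:local}, $J=I_\R$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:deletion}]
(1) If $I_\R=S$, then the sequence splits.

(2) Since $N$ is free, the other two terms of the sequence have the same $\Tor_i(-,\K)$ for $i\geq2$, up to the shift.
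An ideal of height two has projective dimension one exactly when its quotient is Cohen--Macaulay.

(3) By (1) we may assume that $I_\R\neq S$.
Then $I_\R$ is not principal, so $\Tor_1(I_\R,\K)$ is nonzero, and it lives in degrees at least $2$.
After the shift, these degrees are at least $2+d_\ell-|\R|>d_{\ell-1}$.
The connecting map to $N\otimes\K$ therefore vanishes.
So the Betti numbers add, and $\Tor_1(D(\B),\K)\neq0$.
\end{proof}

\section{Proof of Theorem \ref{thm:gain}}\label{sec:gain}

Let $K_\ell$ be the complete gain graph over $\F_p$ on $\ell$ vertices.
The arrangements $\mathbf{c}\A(K_\ell)$ and $\B(K_\ell)$ are supersolvable, with exponents
\begin{align*}
(0,1,p,2p,\dots,(\ell-1)p)\qquad\text{and}\qquad(1,p+1,2p+1,\dots,(\ell-1)p+1).
\end{align*}
Restricting either of them to the hyperplane of an edge gives the corresponding arrangement of $K_{\ell-1}$.
So every edge hyperplane is extremal.
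Let $\R$ consist of the hyperplanes of the missing edges.

\begin{proof}[Proof of (1), (2) and (3)]
Consider the flat cut out by the hyperplanes of two edges.
If the edges have no common vertex, then the flat lies on no other hyperplane.
If they are $[i,j,a]$ and $[j,k,b]$ with $i\neq k$, then it lies on exactly one more, that of $[k,i,-a-b]$.
If they join the same two vertices, then it lies on the hyperplane at infinity or on a coordinate hyperplane, so it is not lost.
This proves (1).
In both arrangements the two largest exponents differ by $p$, so (2) and (3) follow from Corollary \ref{cor:deletion}.
\end{proof}

\begin{proof}[Proof of (4)]
Take $\ell=3$, and put $Y=\{0,1,3\}$ and $Z=Y+Y=\{0,1,2,3,4,6\}$.
Let the missing edges be $[1,2,a]$ and $[2,3,a]$ for $a\in Y$, and $[3,1,c]$ for $-c\notin Z$.
There are $p$ missing edges and no obstacle.
By Corollary \ref{cor:deletion}(1), the two arrangements are free with exponents $(0,1,p,p)$ and $(1,p+1,p+1)$.
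Divisional freeness would require a restriction with $p+1$ hyperplanes in the first case, and with $p+2$ in the second.

These are the sizes of the restrictions to an edge hyperplane in the complete gain graph.
The size drops if the edge forms a triangle of total gain zero with two missing edges.
Every edge of $\Gamma$ does so.
For $[3,1,c]$, this holds because $-c\in Y+Y$.
For $[1,2,g]$ or $[2,3,g]$ with $g\notin Y$, we need $b\in Y$ with $g+b\notin Z$.
Take $b=0$ if $g\notin Z$, and take $b=3,1,1$ for $g=2,4,6$, respectively.
This works because $5,7\notin Z$ when $p\geq11$.

Finally, the restriction to the hyperplane at infinity has $3$ elements, and the restrictions to the coordinate hyperplanes have $p-1$, $p-1$ and $8$ elements.
So no restriction has the required size.
\end{proof}

\section{Proof of Theorem \ref{thm:height}}\label{sec:height}

Recall that $U_1\subseteq U(\ba)$ is the space of dimension $\Delta$ defined by $\deg f_i<a_i$.
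The forms $\alpha_f$ with $f\in U_1$ make up a vector space over $\F_q$.
Hence the polynomial having them as roots is $\F_q$-linear:
\begin{align*}
P(X)\coloneqq\prod_{f\in U_1}(X-\alpha_f)=\sum_{j=0}^{\Delta}c_jX^{q^j}.
\end{align*}
Here $c_j\in S$ is homogeneous of degree $q^\Delta-q^j$, and $c_\Delta=1$.

\begin{proposition}\label{prop:basis}
Suppose that $\deg t\geq\Delta+\ell$.
Put $F_0(X)\coloneqq X$ and
\begin{align*}
F_r(X)\coloneqq\sum_{j=0}^{\Delta}\frac{c_j^{q^r}}{t^{q^{j+r}}-t}\,X^{q^{j+r}}\qquad(1\le r\le\ell-1).
\end{align*}
Then the derivations $\eta_r\coloneqq\sum_iF_r(x_i)\,\partial/\partial x_i$, for $0\le r\le\ell-1$, form a basis of $D(\C(\ba))$.
\end{proposition}

\begin{proof}
The denominators are nonzero because $1\le j+r<\deg t$.
For $r\geq1$ we have
\begin{align*}
F_r(tX)-tF_r(X)=P(X)^{q^r},
\end{align*}
and for $r=0$ the left side is zero.
Since $P(t^kx_i)=0$ for $0\le k<a_i$, it follows that $F_r(t^kx_i)=t^kF_r(x_i)$ for $0\le k\le a_i$.
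As $F_r$ is $\F_q$-linear, we obtain
\begin{align}\label{eq:value}
\eta_r(\alpha_f)=F_r(\alpha_f)\qquad\text{for all }f\in U(\ba).
\end{align}
The right side is divisible by $\alpha_f$, so $\eta_r\in D(\C(\ba))$.

Suppose that $\sum_rg_r\eta_r=0$ with $g_r\in S$.
By \eqref{eq:value}, the polynomial $\sum_rg_rF_r(X)$ vanishes at the $q^{\Delta+\ell}$ distinct elements $\alpha_f$ of $S$.
Its degree in $X$ is at most $q^{\Delta+\ell-1}$, so it is zero.
The $F_r$ have distinct degrees in $X$, so every $g_r$ is zero.

The degrees of the $\eta_r$ are $1,q^{\Delta+1},\dots,q^{\Delta+\ell-1}$.
By Lemma \ref{lem:bundle}(3) they sum to $|\C(\ba)|$, and Proposition \ref{prop:saito} applies.
\end{proof}

Let $\rho(\E)$ denote the number of nowhere vanishing sections $f\in H^0(\E)$ with $\lambda(f)=1$.

\begin{theorem}[Restatement of Theorem \ref{thm:height}]\label{thm:height2}
The arrangement $\C(\ba)$ is divisionally free with exponents $(1,q^{\Delta+1},\dots,q^{\Delta+\ell-1})$, and its restrictions are free.
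The arrangement $\C(\ba,\lambda)$ is free.
For $\ell\geq2$, its exponents are
\begin{align*}
(1,\ q^{\Delta+1},\ \dots,\ q^{\Delta+\ell-2},\ q^{\Delta+\ell-1}-\rho(\E)).
\end{align*}
\end{theorem}

\begin{proof}
The case $\ell=1$ is trivial, so let $\ell\geq2$.
By Lemma \ref{lem:bundle}(1), the characteristic polynomial of $\C(\ba)$ can be computed for transcendental $t$.
By Propositions \ref{prop:basis} and \ref{prop:division}, its roots are $1,q^{\Delta+1},\dots,q^{\Delta+\ell-1}$.

The section $(1,T^{a_2},0,\dots,0)$ vanishes nowhere, so $\E$ has a line subbundle of degree zero.
By Lemma \ref{lem:bundle}(2), the restriction to the hyperplane of any such subbundle is an arrangement of bounded height with the same $\Delta$ and rank $\ell-1$.
By induction on $\ell$, $\C(\ba)$ is divisionally free, and all these hyperplanes are extremal.
Every restriction is again of bounded height, hence free.

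Put $\R=\C(\ba)\setminus\C(\ba,\lambda)$.
If $\deg L\geq1$, then $\dim H^0(L)\geq2$, so $H^0(L)$ meets $\ker\lambda$ nontrivially.
Thus $\R$ consists of extremal hyperplanes, and these correspond bijectively to the nowhere vanishing sections $f$ with $\lambda(f)=1$.
If $f\neq f'$ are two such sections, then $f-f'\in\ker\lambda$.
The hyperplane of $f-f'$ contains $\ker\alpha_f\cap\ker\alpha_{f'}$ and is not in $\R$.
So no flat is lost, and Corollary \ref{cor:deletion}(1) applies.
\end{proof}

\section{Proof of Theorem \ref{thm:moving}}\label{sec:moving}

Put $m=2k$, $\E=\mathcal{O}(m)^{\oplus3}$ and $n_0=q^{3m+1}$.
Choose $\xi$ of degree $k+1$ over $\F_q$, and define
\begin{align*}
\lambda(f_1,f_2,f_3)\coloneqq\Tr_{\F_q(\xi)/\F_q}f_1(\xi).
\end{align*}
Let $D$ be an effective divisor of degree at most $k$.
Then $D$ avoids $\xi$, and $m-\deg D\geq k$.
So $f_1(\xi)$ takes every value in $\F_q(\xi)$ as $f$ runs over $H^0(\E(-D))$.
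Hence
\begin{align}\label{eq:nonzero}
\lambda\text{ is nonzero on }H^0(\E(-D))\text{ whenever }\deg D\le k .
\end{align}

Let $L$ be a line subbundle of degree zero with $H^0(L)\subseteq\ker\lambda$.
Then $\lambda$ descends to $H^0(\E/L)$, the statement \eqref{eq:nonzero} also holds for $\E/L$, and $\rho(\E/L)$ is defined.

\begin{lemma}\label{lem:count}
Let $\mathcal{F}$ be $\E$ or such a quotient $\E/L$, and let $r$ be its rank.
Then
\begin{align*}
\left|\frac{\rho(\mathcal{F})}{n_0}-q^{r-2}(1-q^{-r})(1-q^{1-r})\right|\le8q^{-k}<\frac{q^{-4}}{2}.
\end{align*}
\end{lemma}

\begin{proof}
Let $\mu$ be the M\"obius function on the effective divisors of the projective line.
It satisfies $\sum_D\mu(D)T^{\deg D}=(1-T)(1-qT)$.
By M\"obius inversion, $\rho(\mathcal{F})=\sum_D\mu(D)\nu_D$, where $\nu_D$ counts the sections of $\mathcal{F}(-D)$ on which $\lambda=1$.

By Lemma \ref{lem:bundle}(2), $\mathcal{F}$ has degree $3m$ and its summands have degrees between $m$ and $2m$.
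If $\deg D=j\le k$, then \eqref{eq:nonzero} gives $\nu_D=q^{3m+r-rj-1}$.
These divisors contribute exactly $n_0\,q^{r-2}(1-q^{-r})(1-q^{1-r})$.

If $k<j\le2m$, then $\nu_D\le q^{3m+2-2j}+q^{2m+1-j}$, and if $j>2m$, then $\nu_D=0$.
There are at most $2q^j$ effective divisors of degree $j$.
So the remaining terms have total absolute value at most
\begin{align*}
4q^{3m+1-k}+4mq^{2m+1}\le8q^{-k}n_0,
\end{align*}
where we used $2k\le q^k$.
The last inequality of the lemma holds because $k\geq9$.
\end{proof}

\begin{theorem}[Restatement of Theorem \ref{thm:moving}]
The arrangement $\A'\coloneqq\C((m,m,m),\lambda)$ is free and not divisionally free, and its lattice does not depend on $t$.
If $t$ is transcendental, then each of its lines contains four intersection points with transcendental cross-ratio.
\end{theorem}

\begin{proof}
The lattice is independent of $t$ by Lemma \ref{lem:bundle}(1).
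By Theorem \ref{thm:height2}, $\A'$ is free with exponents $(1,n_0,d)$, where $d=qn_0-\rho(\E)$.
By Lemma \ref{lem:count},
\begin{align*}
\left|\frac{d}{n_0}-(q^{-1}+q^{-2}-q^{-4})\right|<\frac{q^{-4}}{2}.
\end{align*}
In particular, $n_0/q<d<n_0$.

Let $H\in\A'$ correspond to $L$, and let $n_H$ be the number of intersection points on $H$.
If $\deg L\geq1$, then Lemma \ref{lem:bundle} gives $n_H-1\le n_0/q<d$.
If $\deg L=0$, then $H^0(L)\subseteq\ker\lambda$, and the restriction of $\A'$ to $H$ is defined by the kernel of $\lambda$ on $H^0(\E/L)$.
So $n_H-1=n_0-\rho(\E/L)$, and Lemma \ref{lem:count} gives
\begin{align*}
\frac{n_H-1}{n_0}<q^{-1}+q^{-2}-q^{-3}+\frac{q^{-4}}{2}\le q^{-1}+q^{-2}-q^{-4}-\frac{q^{-4}}{2}<\frac{d}{n_0}.
\end{align*}
Thus $n_H-1<d<n_0$ for every $H$.
The polynomial $(T-1)(T-n_H+1)$ never divides $\chi(\A',T)$, so $\A'$ is not divisionally free.

Finally, the image of $\ker\lambda$ in $H^0(\E/L)$ has codimension at most one.
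So every line subbundle of $\E/L$ of positive degree gives an intersection point on $H$.
Applying Lemma \ref{lem:bundle}(3) to $(\E/L)(-1)$, we get $n_H\geq q^{2m-1}+1>q+1$.
These points are defined over $\F_q(t)$.
Normalize three of them to $0,1,\infty$.
Then some fourth point lies in $\F_q(t)\setminus\F_q$, and its coordinate is transcendental if $t$ is.
\end{proof}

\end{document}
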